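\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ct}{\widetilde{\mathbf{C}}}
\newcommand{\Dt}{\widetilde{\mathbf{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\type}{\mathsf{type}}
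\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}\quad}

\title{Dependent Right Adjoints without Left Adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modal dependent type theories control access to variables by locks in the
context, and a lock is ordinarily interpreted by a left adjoint to the modality.
Many left exact functors have no left adjoint. In this paper we show that none is
needed. For the semantics, we prove that a functor between categories with
families can be presented by a dependent right adjoint if and only if it underlies
a weak morphism, and likewise for diagrams of functors indexed by any 2-category.
The presentation adds contexts, but leaves the types and terms over the old
contexts unchanged. In particular, every diagram of finite limit preserving
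functors has a presentation. This removes the adjunction from the construction of
Birkedal et al., and the infinite limits from Shulman's semantics of multimodal
type theory. For the syntax, we show that if the given models are democratic and
have $\Pi$-types, then every type former specified by rules without equational
premises extends uniquely to the new contexts. Hence Fitch-style and multimodal
type theory can be interpreted. Universes extend as well.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Modalities allow dependent type theory to speak about operations that do not
commute with every substitution. Fitch-style calculi accommodate such an
operation $\square$ by a context former, the \emph{lock}, and the rules
\[
  \frac{\Gamma,\lock\vdash A\ \type}{\Gamma\vdash\square A\ \type}
  \qquad\qquad
  \frac{\Gamma,\lock\vdash t:A}{\Gamma\vdash\mathsf{shut}\,t:\square A}
\]
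of which the second is invertible. \citet{BCMMPS} axiomatised the models of these
rules as categories with families with a \emph{dependent right adjoint} (CwDRAs).
Their main construction produces a CwDRA from a category with finite limits and
an adjunction of endofunctors, the left adjoint being used to interpret the lock.
As the lock is not a type former, one may ask whether the left adjoint is needed.
They end their paper with this problem. A category with families (CwF) with a
\emph{weak endomorphism}, the dependent analogue of a left exact functor, looks
like a model of a modality, but they leave open how such models can be reached by
syntax.

The strongest answer we know is due to \citet{Shulman}. It concerns the multimodal
type theory MTT of \citet{GKNB}, whose modalities are the morphisms of a
2-category $\M$. Shulman interprets MTT in any $\M$-shaped diagram of categories
that have, and functors that preserve, limits of the size of $\M$. For infinite
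$\M$ this is a strong requirement, and he asks whether it can be weakened.
Moreover, the functors of the diagram become \emph{positive} modalities, for which
the rule above is not required to be invertible. His dependent right adjoints come
from right adjoints to those functors.

For the semantics, we determine exactly which functors arise from dependent right
adjoints. We show that every diagram of CwFs and weak morphisms, of any shape,
embeds in a model in which each of its functors is given by a dependent right
adjoint, and that no other diagram does (Theorem~\ref{thm:main}). The embedding is
full and faithful, and is bijective on types and on terms. No adjoints, limits or
type formers are assumed. The new contexts are the weak morphisms into the CwF of
sets, and the lock is precomposition. For categories with finite limits, the
condition on the functors is just that they preserve finite limits
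(Corollary~\ref{cor:cartesian}).

For the syntax, we need the type formers of the given models to be available under
a lock. We show that if a CwF is democratic and has $\Pi$-types, then all
structure specified by rules without equational premises extends uniquely to the
new contexts (Theorem~\ref{thm:lifting}). This covers, for example, inductive
types with large elimination, intensional identity types and univalent universes.
The functors need not preserve any of this structure. It follows that the calculus
of Birkedal et al.\ can be interpreted over any weak endomorphism of such a CwF,
and MTT over any diagram of locally cartesian closed categories and left exact
functors (Theorem~\ref{thm:sound} and Section~\ref{sec:examples}). Thus finite
limits suffice in Shulman's question, and all the modalities can be taken to be
dependent right adjoints.

\runin{Outline}
Section~\ref{sec:semantics} says what it means to present a diagram by dependent
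right adjoints, and Section~\ref{sec:construction} constructs presentations.
Section~\ref{sec:syntax} treats type formers and the interpretation of syntax.
Examples are collected in Section~\ref{sec:examples}, and universes are added in
Section~\ref{sec:universes}. Section~\ref{sec:discussion} compares our
construction with earlier ones and lists some open problems.

\section{Categorical Semantics of Modalities}
\label{sec:semantics}

We work with Grothendieck universes and the axiom of choice, and write $\Set$ for
the category of small sets. Any given CwF becomes small on enlarging the universe.
We begin by fixing notation for the standard notions.

\begin{definition}[\textbf{category with families}; \citealp{Dybjer}]
A \emph{CwF} is a category $\C$ with a terminal object $\top$, together with:
\begin{enumerate}
\item presheaves $\Ty$ of \emph{families} and $\Tm$ of \emph{elements}, with a
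natural map $\Tm\to\Ty$. We write $\Tm(\Gamma,A)$ for the fibre over
$A\in\Ty(\Gamma)$, and $A[\gamma]$, $a[\gamma]$ for reindexing;
\item for each $A\in\Ty(\Gamma)$, an object $\Gamma.A$, a morphism
$\p:\Gamma.A\to\Gamma$ and an element $\q\in\Tm(\Gamma.A,A[\p])$, such that
$z\mapsto(\p\circ z,\q[z])$ is a bijection from $\C(\Delta,\Gamma.A)$ to the set
of pairs $(\gamma,a)$ with $\gamma:\Delta\to\Gamma$ and
$a\in\Tm(\Delta,A[\gamma])$.
\end{enumerate}
\end{definition}

We denote a morphism into $\Gamma.A$ by the corresponding pair. The morphism
$\gamma^+=(\gamma\circ\p,\q):\Delta.A[\gamma]\to\Gamma.A$ exhibits
$\Delta.A[\gamma]$ as the pullback of $\p$ along $\gamma$. The category $\Set$ is
a CwF whose families are indexed families of sets. A \emph{full sub-CwF} is a full
subcategory that contains $\top$ and is closed under comprehension, equipped with
\emph{all} the families and elements over its objects.

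\begin{definition}[\textbf{weak morphism}; \citealp{BCMMPS}]
A \emph{weak morphism} $F:\C\to\D$ of CwFs is a functor preserving the terminal
object, with operations sending $A\in\Ty(\Gamma)$ to $FA\in\Ty(F\Gamma)$ and
$a\in\Tm(\Gamma,A)$ to $Fa\in\Tm(F\Gamma,FA)$, such that
\[
  F(A[\gamma])=(FA)[F\gamma],\qquad F(a[\gamma])=(Fa)[F\gamma],
\]
and each $(F\p,F\q):F(\Gamma.A)\to F\Gamma.FA$ is an isomorphism.
\end{definition}

Weak morphisms compose, since $(GF\p,GF\q)=(G\p,G\q)\circ G(F\p,F\q)$. Throughout
the paper $\M$ is an arbitrary strict 2-category, the \emph{mode theory}.

\begin{definition}[\textbf{dependent right adjoints}; \citealp{BCMMPS,GKNB}]
\label{def:dra}
An \emph{$\M$-CwDRA} consists of:
\begin{enumerate}
\item a CwF $\D_m$ for each object $m$ of $\M$;
\item a functor $\Lk_\mu:\D_n\to\D_m$ for each $\mu:m\to n$, and a natural
transformation $\Lk_\alpha:\Lk_\nu\Rightarrow\Lk_\mu$ for each
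$\alpha:\mu\Rightarrow\nu$, forming a strict 2-functor on $\M^{\mathrm{coop}}$;
\item for each $\mu:m\to n$, $X\in\D_n$ and $A\in\Ty(\Lk_\mu X)$, a family
$\R_\mu A\in\Ty(X)$ and a bijection $a\mapsto\overline a$ from
$\Tm(\Lk_\mu X,A)$ to $\Tm(X,\R_\mu A)$, such that for all $f:Y\to X$
\[
  (\R_\mu A)[f]=\R_\mu(A[\Lk_\mu f]),\qquad
  \overline a[f]=\overline{a[\Lk_\mu f]}.
\]
\end{enumerate}
A \emph{CwDRA} is a single CwF with an endofunctor $\Lk$ and the data in (3).
\end{definition}

We now say what it means for such a structure to describe given functors. By a
\emph{diagram} we mean a small CwF $\C_m$ for each object $m$ of $\M$, together
with functors $F_\mu:\C_m\to\C_n$ and natural transformations
$F_\alpha:F_\mu\Rightarrow F_\nu$ forming a strict 2-functor on $\M$. No action of
the $F_\mu$ on families is assumed.

\begin{definition}[\textbf{presentation}]
\label{def:presentation}
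A \emph{presentation} of a diagram is an $\M$-CwDRA $\D$ in which each $\D_m$
contains $\C_m$ as a full sub-CwF, together with bijections
\begin{equation}\label{eq:flat}
  (-)^\flat:\D_n(X,F_\mu\Gamma)\cong\D_m(\Lk_\mu X,\Gamma)
\end{equation}
natural in $X\in\D_n$ and $\Gamma\in\C_m$. The bijection for an identity of $\M$
must be the identity, that for a composite must be the composite of the
bijections, and $(F_\alpha\circ x)^\flat=x^\flat\circ\Lk_\alpha$ must hold for
each 2-cell $\alpha$.
\end{definition}

If $\Lk_\mu$ maps $\C_n$ into $\C_m$, then \eqref{eq:flat} makes it a left adjoint
of $F_\mu$. So in general new contexts are unavoidable.

In a presentation, let $\varepsilon=\id^\flat:\Lk_\mu F_\mu\Gamma\to\Gamma$. For
$A\in\Ty(\Gamma)$ and $a\in\Tm(\Gamma,A)$ with $\Gamma\in\C_m$, put
\begin{equation}\label{eq:induced}
  F_\mu A=\R_\mu(A[\varepsilon]),\qquad F_\mu a=\overline{a[\varepsilon]}.
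\end{equation}
These lie in $\C_n$, because it is a full sub-CwF. Since
$x^\flat=\varepsilon\circ\Lk_\mu x$, we have
\begin{equation}\label{eq:induced2}
  (F_\mu A)[x]=\R_\mu(A[x^\flat]),\qquad (F_\mu a)[x]=\overline{a[x^\flat]}.
\end{equation}
The next lemma is the easy half of our main theorem. Birkedal et al.\ use the same
argument for the right adjoint in a democratic CwDRA.

\begin{lemma}\label{lem:necessary}
In any presentation, the operations \eqref{eq:induced} make each $F_\mu$ a weak
morphism.
\end{lemma}
\begin{proof}
We omit $\mu$. By naturality $(F\gamma)^\flat=\gamma\circ\varepsilon$, so
\eqref{eq:induced2} gives $(FA)[F\gamma]=F(A[\gamma])$, and similarly for
elements. The set $\C_n(\Delta,F\top)\cong\D_m(\Lk\Delta,\top)$ is a singleton.
Finally, consider the assignments
\[
  z\ \mapsto\ z^\flat\ \mapsto\ (\p\circ z^\flat,\q[z^\flat])\ \mapsto\
  (F\p\circ z,\overline{\q[z^\flat]})=(F\p,F\q)\circ z
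\]
on morphisms $z:\Delta\to F(\Gamma.A)$. They are bijections by \eqref{eq:flat}, by
comprehension, and by \eqref{eq:flat} and Definition~\ref{def:dra}(3)
respectively. So $(F\p,F\q)$ is invertible by the Yoneda lemma.
\end{proof}

\section{A general construction of presentations}
\label{sec:construction}

In this section we prove the converse of Lemma~\ref{lem:necessary}. By
\eqref{eq:flat}, the morphisms from a locked context $\Lk\Delta$ to the old
contexts must form the functor $\C(\Delta,F-)$. We therefore take as new contexts
a class of set-valued functors that contains the representables and is closed
under precomposition with weak morphisms.

\subsection{Points}

Let $\C$ be a small CwF and $X:\C\to\Set$ a functor. We write $\gamma\cdot x$ for
$X(\gamma)(x)$. For a presheaf $P$ on $\C$, let $P\otimes X$ be the coend
$\int^\Gamma P(\Gamma)\times X(\Gamma)$. Its elements are written $u\otimes x$,
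with $u\in P(\Gamma)$ and $x\in X(\Gamma)$, and equality is the equivalence
relation generated by
\[
  u[\gamma]\otimes x=u\otimes(\gamma\cdot x).
\]
This operation preserves colimits in each variable, and
$P\otimes\C(\Gamma,-)\cong P(\Gamma)$ and $\C(-,\Gamma)\otimes X\cong X(\Gamma)$.
Define
\[
  \Ty(X)=\Ty\otimes X,\qquad \Tm(X)=\Tm\otimes X,
\]
and let $\Tm(X,T)$ be the fibre of $\Tm(X)$ over $T\in\Ty(X)$. For
$A\in\Ty(\Gamma)$ and $x\in X(\Gamma)$, let $X_A(x)$ be the set of
$z\in X(\Gamma.A)$ with $\p\cdot z=x$. There is a map, natural in $X$,
\begin{equation}\label{eq:theta}
  \theta:X_A(x)\to\Tm(X,A\otimes x),\qquad \theta(z)=\q\otimes z .
\end{equation}

\begin{definition}[\textbf{point}]
A \emph{point} of $\C$ is a functor $X:\C\to\Set$ such that $X(\top)$ is a
singleton and all the maps \eqref{eq:theta} are bijections. We write $\Pt(\C)$ for
the full subcategory of $[\C,\Set]$ on the points.
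\end{definition}

\begin{lemma}\label{lem:points}
A functor $X:\C\to\Set$ is a point if and only if it underlies a weak morphism.
\end{lemma}
\begin{proof}
If $X$ is a point, put $(XA)(x)=\Tm(X,A\otimes x)$ and $(Xa)(x)=a\otimes x$. These
commute with reindexing by the definition of $\otimes$, and $(X\p,X\q)$ is the sum
over $x$ of the bijections $\theta$.

Conversely, let $X$ be a weak morphism. As its operations commute with reindexing,
the set $(XA)(x)$ depends only on $T=A\otimes x$; call it $|T|$. For the same
reason $e(a\otimes x)=(Xa)(x)$ is a well-defined function $e:\Tm(X,T)\to|T|$. The
composite $e\circ\theta:X_A(x)\to|T|$ is the restriction of $(X\p,X\q)$ to the
fibre over $x$, so it is a bijection. Hence $\theta$ is injective.

For surjectivity, let $S(A,x)\subseteq\Tm(X,T)$ be the image of $\theta$. Given
$\gamma:\Delta\to\Gamma$ and $w\in X(\Delta)$, the action of $\gamma^+$ is a map
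$X_{A[\gamma]}(w)\to X_A(\gamma\cdot w)$. It commutes with the maps $\theta$
because $\q[\gamma^+]=\q$, and so it is a bijection, because both maps
$e\circ\theta$ are. Thus $S(A[\gamma],w)=S(A,\gamma\cdot w)$, and therefore
$S(A,x)$ depends only on $T$. Now any member of $\Tm(X,T)$ has the form
$b\otimes w$, where $b\in\Tm(\Delta,B)$ and $B\otimes w=T$. It equals
$\theta((\id,b)\cdot w)$, so it lies in $S(B,w)=S(A,x)$.
\end{proof}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item Each representable functor $\C(\Delta,-)$ is a point.
\item If $F:\C\to\D$ is a weak morphism of small CwFs and $X$ is a point of $\D$,
then $X\circ F$ is a point of $\C$.
\item $\Pt(\C)$ is reflective in $[\C,\Set]$, and hence has all small colimits.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X=\C(\Delta,-)$, bijectivity of $\theta$ is the universal property of
comprehension. Statement (2) follows from Lemma~\ref{lem:points}, as weak
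morphisms compose.

For (3) we use the reflection theorem of \citet[Theorem~2.48]{AR}: a full
subcategory of a locally finitely presentable category that is closed under limits
and filtered colimits is reflective. Bijectivity of the maps $\theta$ says that
each square
\[
\begin{array}{ccc}
  X(\Gamma.A) & \longrightarrow & \Tm\otimes X\\
  \downarrow & & \downarrow\\
  X(\Gamma) & \longrightarrow & \Ty\otimes X
\end{array}
\]
is a pullback. All four corners preserve colimits in $X$, and filtered colimits of
sets commute with finite limits. So points are closed under filtered colimits.

Next let $X=\lim_iX^i$ be a limit of points. For $x=(x_i)_i\in X(\Gamma)$ put
\[
  (XA)(x)=\lim_i\Tm(X^i,A\otimes x_i),\qquad (Xa)(x)=(a\otimes x_i)_i ,
\]
where the limit is the set of compatible tuples. These depend only on the tuples
$(A\otimes x_i)_i$ and $(a\otimes x_i)_i$, so they commute with reindexing. On the
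fibre over $x$, the map $(X\p,X\q)$ is the limit of the bijections $\theta$ for
the $X^i$. Also $X(\top)$ is a singleton. So $X$ is a point by
Lemma~\ref{lem:points}.
\end{proof}

\subsection{Points as contexts}

Let $\Ct=\Pt(\C)^{\op}$. The functors $X\mapsto\Ty(X)$ and $X\mapsto\Tm(X)$ are
presheaves on $\Ct$. We identify $\Gamma\in\C$ with the point $\C(\Gamma,-)$, and
$P\otimes\C(\Gamma,-)$ with $P(\Gamma)$. By the Yoneda lemma, $\C$ is then a full
subcategory of $\Ct$, and for every point $X$ we have
\begin{equation}\label{eq:yoneda}
  \Ct(X,\Gamma)=X(\Gamma),\qquad \gamma\circ x=\gamma\cdot x,\qquad
  A[x]=A\otimes x,\qquad a[x]=a\otimes x .
\end{equation}

\begin{lemma}\label{lem:cwf}
$\Ct$ is a CwF containing $\C$ as a full sub-CwF.
\end{lemma}
\begin{proof}
The object $\top$ is terminal in $\Ct$, since each $X(\top)$ is a singleton. Given
$T\in\Ty(X)$, choose $x:X\to\Gamma$ and $A\in\Ty(\Gamma)$ with $\Gamma\in\C$ and
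$T=A[x]$. Let $X.T$ be a pullback of $\p:\Gamma.A\to\Gamma$ along $x$, which
exists by Lemma~\ref{lem:closure}(3). A morphism $Y\to X.T$ is a pair of
$f:Y\to X$ and $z\in Y_A(x\circ f)$. As $Y$ is a point, $\theta$ turns these
bijectively, and naturally in $Y$, into pairs of $f$ and an element of
$\Tm(Y,T[f])$. This is the required universal property, with $\p$ and $\q$ given
by the pair corresponding to $\id_{X.T}$. When $X\in\C$ we choose $x=\id$ and the
trivial pullback, which gives the comprehension of $\C$.
\end{proof}

\begin{lemma}\label{lem:dra}
Let $F:\C\to\D$ be a weak morphism of small CwFs, and define $\Lk:\Dt\to\Ct$ by
$\Lk X=X\circ F$. For $\Gamma\in\C$ and $x\in X(F\Gamma)$, the formulas
\begin{equation}\label{eq:R}
  \R(A\otimes x)=FA\otimes x,\qquad \overline{a\otimes x}=Fa\otimes x
\end{equation}
define a dependent right adjoint to $\Lk$, that is, data as in
Definition~\ref{def:dra}(3).
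\end{lemma}
\begin{proof}
The functor $\Lk$ is defined by Lemma~\ref{lem:closure}(2). The formula for $\R$
respects the generating relation of $\Ty\otimes(X\circ F)$, since
\[
  F(A[\gamma])\otimes x=(FA)[F\gamma]\otimes x=FA\otimes(F\gamma\cdot x),
\]
and the same holds for elements. Both formulas are natural in $X$, which is
stability under reindexing. It remains to see that transposition is bijective.
Consider the square
\[
\begin{array}{ccc}
  (X\circ F)_A(x) & \xrightarrow{\ (F\p,F\q)\cdot-\ } & X_{FA}(x)\\[2pt]
  {\scriptstyle\theta}\downarrow & & \downarrow{\scriptstyle\theta}\\[2pt]
  \Tm(\Lk X,A\otimes x) & \xrightarrow{\ \overline{(-)}\ } & \Tm(X,FA\otimes x)
\end{array}
\]
It commutes, as both paths send $z$ to $F\q\otimes z$. The top map is a bijection
because $(F\p,F\q)$ is an isomorphism over $F\Gamma$. The vertical maps are
bijections because $X\circ F$ and $X$ are points. So the bottom map is a
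bijection.
\end{proof}

\begin{theorem}\label{thm:main}
A diagram of any shape $\M$ has a presentation if and only if each of its functors
underlies a weak morphism. Moreover, every choice of weak morphism structures on
the functors is induced, via \eqref{eq:induced}, by a presentation on the CwFs
$\Ct_m$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. Conversely, given weak morphism
structures, take the CwFs $\Ct_m$ of Lemma~\ref{lem:cwf} and the functors
$\Lk_\mu$ and dependent right adjoints $\R_\mu$ of Lemma~\ref{lem:dra}. For
$\alpha:\mu\Rightarrow\nu$, whiskering gives $XF_\alpha:XF_\mu\Rightarrow XF_\nu$,
which is a morphism $\Lk_\alpha:\Lk_\nu X\to\Lk_\mu X$ of $\Ct_m$. Precomposition
is strictly 2-functorial, so we have an $\M$-CwDRA.

By \eqref{eq:yoneda}, both sides of \eqref{eq:flat} are the set $X(F_\mu\Gamma)$,
and we let $(-)^\flat$ be the identity. Naturality and compatibility with
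identities and composites are then immediate. Both $(F_\alpha\circ x)^\flat$ and
$x^\flat\circ\Lk_\alpha$ are $F_\alpha\cdot x$. Finally, \eqref{eq:R} with
$x=\id_{F_\mu\Gamma}$ shows that \eqref{eq:induced} returns the given operations.
\end{proof}

Taking $\M$ to be the free monoid on one generator, with only identity 2-cells, we
obtain the case considered by Birkedal et al.

\begin{corollary}\label{cor:endo}
Every small CwF $\C$ with a weak endomorphism $F$ is a full sub-CwF of a CwDRA
whose dependent right adjoint induces $F$.
\end{corollary}

A category is \emph{cartesian} if it has finite limits. It then carries the
\emph{Giraud}, or local universe, CwF \citep{LW,BCMMPS}. A family over $\Gamma$ is
a cospan $\Gamma\xrightarrow{u}U\xleftarrow{v}E$, an element is a lift of $u$
through $v$, reindexing is precomposition, and comprehension is pullback.

\begin{corollary}\label{cor:cartesian}
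A diagram of Giraud CwFs of small cartesian categories has a presentation if and
only if each of its functors preserves finite limits.
\end{corollary}
\begin{proof}
A functor preserving finite limits becomes a weak morphism by $F(u,v)=(Fu,Fv)$ and
its action on lifts. Conversely, a weak morphism $F$ preserves the pullback
squares formed by $\p$, $\gamma$ and $\gamma^+$, because the isomorphisms
$(F\p,F\q)$ identify $F(\gamma^+)$ with $(F\gamma)^+$. In a Giraud CwF every
pullback square is isomorphic to one of these: take the family $(\id,v)$. As $F$
also preserves $\top$, it preserves finite limits. Now apply
Theorem~\ref{thm:main}.
\end{proof}

For small $\M$ the corollary also applies to pseudofunctors, since every
pseudofunctor from $\M$ to small categories is equivalent to a strict 2-functor
\citep{Power}.

\begin{remark}\label{rem:pro}
By the same argument, the points of a Giraud CwF are the functors preserving
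finite limits. So in this case $\Ct$ is the category of pro-objects, and $\Lk$ is
the classical pro-left adjoint of $F$. If $F$ has an actual left adjoint $F'$ with
unit $\eta$, then $\Lk\Gamma=\C(\Gamma,F-)\cong F'\Gamma$, and \eqref{eq:R}
becomes $\R A=(FA)[\eta]$. This is the dependent right adjoint of Birkedal et al.,
so Corollary~\ref{cor:cartesian} extends their construction.
\end{remark}

\section{Syntax and type formers}
\label{sec:syntax}

To interpret a type theory in $\Ct$, we need its type formers over all the new
contexts. This is not automatic. A point is in general not a filtered colimit of
representables, and so several families and elements over it need not visibly come
from one configuration in $\C$. We show that $\Pi$-types make up for this.

A CwF \emph{has $\Pi$-types} if there are families $\Pi(A,B)\in\Ty(\Gamma)$, for
$A\in\Ty(\Gamma)$ and $B\in\Ty(\Gamma.A)$, and bijections
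$\lambda:\Tm(\Gamma.A,B)\cong\Tm(\Gamma,\Pi(A,B))$, such that
\[
  \Pi(A,B)[\gamma]=\Pi(A[\gamma],B[\gamma^+]),\qquad
  \lambda(b)[\gamma]=\lambda(b[\gamma^+]).
\]
It is \emph{democratic} \citep{CD} if each object $V$ is isomorphic to
$\top.\widehat V$ for some $\widehat V\in\Ty(\top)$. Morphisms into $V$ then
correspond to elements of $\widehat V[!]$, where $!$ is the morphism to $\top$.

\subsection{Extending type formers}

In this subsection $\C$ is a small democratic CwF with $\Pi$-types. The first step
is to show that its $\Pi$-types keep their universal property in $\Ct$.

\begin{lemma}\label{lem:pi}
Let $\Gamma\in\C$, $A\in\Ty(\Gamma)$ and $B\in\Ty(\Gamma.A)$. There are bijections
\[
  \Tm(X.A[x],B[x^+])\cong\Tm(X,\Pi(A,B)[x]),
\]
natural in the object $x:X\to\Gamma$ of $\Ct/\Gamma$.
\end{lemma}
\begin{proof}
We compute the point $X.A[x]$ explicitly, in three steps, and then deduce the
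claim.

\emph{Step 1: exponentiation by $A$.}
For $V\in\C$ let $GV=\Gamma.\Pi(A,\widehat V[!])$, with projection
$\pi:GV\to\Gamma$. By democracy and the bijections $\lambda$, there is a morphism
$\ev:GV.A[\pi]\to V$ such that, for each $\gamma:\Delta\to\Gamma$ in $\C$,
\begin{equation}\label{eq:exp}
  \{g:\Delta\to GV\mid\pi\circ g=\gamma\}\ \cong\ \C(\Delta.A[\gamma],V)
  \qquad\text{via } g\mapsto\ev\circ g^+ .
\end{equation}
So $G$ is a functor $\C\to\C/\Gamma$, with $\ev\circ(Gh)^+=h\circ\ev$, and
$\pi:G\top\to\Gamma$ is invertible. For $E\in\Ty(V)$ and $e\in\Tm(V,E)$ put
\[
  GE=\Pi(A[\pi],E[\ev])\in\Ty(GV),\qquad Ge=\lambda(e[\ev])\in\Tm(GV,GE).
\]
The equation $\ev\circ(Gh)^+=h\circ\ev$ gives $(GE)[Gh]=G(E[h])$ and
$(Ge)[Gh]=G(e[h])$. Furthermore, $(G\p,G\q):G(V.E)\to GV.GE$ is an isomorphism
over $\Gamma$. Indeed, on morphisms $k:\Delta\to G(V.E)$ over $\gamma$,
composition with it factors as
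\[
  k\ \mapsto\ \ev\circ k^+\ \mapsto\
  \bigl(\ev\circ(G\p\circ k)^+,\ \q[\ev\circ k^+]\bigr)\ \mapsto\
  \bigl(G\p\circ k,\ \lambda(\q[\ev\circ k^+])\bigr).
\]
These are bijections by \eqref{eq:exp}, by comprehension, and by \eqref{eq:exp}
and $\lambda$ respectively.

\emph{Step 2: a candidate for $X.A[x]$.}
Define $Z:\C\to\Set$ by
\[
  Z(V)=\{z:X\to GV\mid\pi\circ z=x\},
\]
and put $(ZE)(z)=\Tm(X,(GE)[z])$ and $(Ze)(z)=(Ge)[z]$. By Step~1 these commute
with reindexing, and $Z(\top)$ is a singleton. The map $(Z\p,Z\q)$ is bijective
because $(G\p,G\q)$ is invertible and $GV.GE$ is a comprehension in $\Ct$. So $Z$
is a point by Lemma~\ref{lem:points}. Define
\[
  \kappa_V:Z(V)\to\Ct(X.A[x],V),\qquad \kappa_V(z)=\ev\circ z^+ .
\]
This is natural in $V$ and in $x:X\to\Gamma$.

\emph{Step 3: $\kappa$ is invertible.}
Let $J$ be the small category of factorisations
$X\xrightarrow{w}\Delta\xrightarrow{\gamma}\Gamma$ of $x$ with $\Delta\in\C$. Its
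morphisms are the morphisms between the middle objects that commute with both
legs, and it has the terminal object $(x,\id)$. For any $K\to\Gamma$ in $\C$,
composition with $w$ gives a bijection
\[
  \colim_{(w,\gamma)\in J^{\op}}(\C/\Gamma)(\Delta,K)\ \cong\ (\Ct/\Gamma)(X,K),
\]
since in the colimit $g:\Delta\to K$ is identified with $\id_K$ at the
factorisation of $x$ through $g\circ w$. Take $K=\Gamma.\widehat V[!]$, which is
the product $\Gamma\times V$ in $\Ct$. Then take $K=GV$ and use \eqref{eq:exp}. We
obtain the following colimits in $[\C,\Set]$:
\[
  X\cong\colim_{J^{\op}}\C(\Delta,-),\qquad
  Z\cong\colim_{J^{\op}}\C(\Delta.A[\gamma],-).
\]
As $X$ and $Z$ are points, these are also colimits in $\Pt(\C)$. So in $\Ct$ the
morphisms $w$ exhibit $X$ as $\lim_J\Delta$, and $Z$ is
$\lim_J\Delta.A[\gamma]$. Now $\Delta.A[\gamma]$ is the pullback
$\Delta\times_\Gamma\Gamma.A$ in $\Ct$, and $J$ is connected. Hence the morphisms
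$w^+:X.A[x]\to\Delta.A[\gamma]$ also form a limiting cone. The colimit injection
for $Z$ at $(w,\gamma)$ sends $h=\ev\circ g^+$ to $g\circ w$, and
$\kappa(g\circ w)=h\circ w^+$. Thus $\kappa$ is the comparison between two limits
of the same diagram, and is invertible.

\emph{Conclusion.}
Let $i:\Gamma\to G(\Gamma.A)$ correspond to $\id_{\Gamma.A}$ under \eqref{eq:exp}.
Then $\kappa(i\circ x)=x^+$ and $(GB)[i]=\Pi(A,B)$. Therefore
\begin{align*}
  \Tm(X.A[x],B[x^+])
  &\cong\{u:X.A[x]\to\Gamma.A.B\mid\p\circ u=x^+\}\\
  &\cong\{z\in Z(\Gamma.A.B)\mid G\p\circ z=i\circ x\} &&\text{(Step 3)}\\
  &\cong\Tm(X,(GB)[i\circ x]) &&\text{(Step 2)}\\
  &=\Tm(X,\Pi(A,B)[x]),
\end{align*}
and each bijection is natural in $x:X\to\Gamma$.
\end{proof}

We next describe the premises of a rule as a presheaf. Let $P$ be a presheaf on a
CwF. A \emph{telescope} $\Theta$ over $P$, of length $k\geq0$, assigns to each
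$u\in P(X)$ families $A_1(u)\in\Ty(X)$, $A_2(u)\in\Ty(X.A_1(u))$, \dots, $A_k(u)$,
compatibly with reindexing. We write $X.\Theta(u)$ for the iterated comprehension.

\begin{definition}[\textbf{arity}]
The \emph{arities} on a CwF are the presheaves generated from the terminal
presheaf by the two constructions
\begin{align*}
  (P;\Theta\vdash\type)(X)&=\{(u,T)\mid u\in P(X),\ T\in\Ty(X.\Theta(u))\},\\
  (P;\Theta\vdash B)(X)&=\{(u,b)\mid u\in P(X),\ b\in\Tm(X.\Theta(u),B(u))\},
\end{align*}
where $\Theta$, respectively $\Theta$ followed by $B$, is a telescope over $P$.
\end{definition}

\begin{lemma}\label{lem:arity}
Let $P$ be an arity on $\Ct$ and $Q$ any presheaf on $\Ct$. Every natural
transformation $P|_\C\to Q|_\C$ extends uniquely to a natural transformation
$P\to Q$.
\end{lemma}
\begin{proof}
Call a presheaf $P$ on $\Ct$ \emph{$\C$-generated} if the map
$P|_\C\otimes X\to P(X)$, given by $u\otimes x\mapsto u[x]$, is bijective for all
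$X$. Such a $P$ has the stated property, as the unique extension of $\varphi$ is
$u[x]\mapsto\varphi(u)[x]$. The presheaves $\Ct(-,\Gamma)$ with $\Gamma\in\C$ are
$\C$-generated. The class is closed under small colimits, because both sides of
the defining map preserve them. Conversely, a $\C$-generated $P$ is the colimit of
the $\Ct(-,\Gamma)$ over the category of elements of $P|_\C$.

We show by induction that arities are $\C$-generated. The terminal presheaf is
$\Ct(-,\top)$. Let $P'\to P$ be given by one of the two constructions, with $P$
$\C$-generated. Colimits of presheaves are stable under pullback, so $P'$ is the
colimit of its pullbacks along the maps $\Ct(-,\Gamma)\to P$ with $\Gamma\in\C$.
Each such pullback is an instance of the same construction. So we may assume that
$P=\Ct(-,\Gamma)$. The telescopes over $P$ are then the reindexings of their
values at $\id_\Gamma$, and these values lie in $\C$ by Lemma~\ref{lem:cwf}.

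Suppose $P'=(P;\Theta\vdash B)$. Applying Lemma~\ref{lem:pi} once for each entry
of $\Theta$, starting from the last, gives natural bijections
\[
  \Tm(X.\Theta(x),B(x))\cong\Tm(X,B'[x]),
\]
where $B'\in\Ty(\Gamma)$ is the iterated $\Pi$-type formed in $\C$. Hence
$P'\cong\Ct(-,\Gamma.B')$ is $\C$-generated.

Suppose $P'=(P;\Theta\vdash\type)$. For every point $Y$, the set
$\Ty(Y)=\Ty\otimes Y$ is the colimit of the sets $\Ct(Y,V)$ over the pairs $(V,E)$
with $V\in\C$ and $E\in\Ty(V)$, naturally in $Y$. Taking $Y=X.\Theta(x)$, we see
that $P'$ is a small colimit of the presheaves
\[
  X\mapsto\{(x,v)\mid x:X\to\Gamma,\ v:X.\Theta(x)\to V\}.
\]
By democracy each of these is isomorphic to $(P;\Theta\vdash\widehat V[!])$, which
is $\C$-generated by the previous case. So $P'$ is $\C$-generated.
\end{proof}

This lemma lets us treat all type formers at once, using a familiar format for
rules \citep[cf.][]{BHL,Uemura}. A \emph{signature} is a well-ordered list of
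rules
\[
  \frac{\Gamma.\Theta_1\vdash\mathcal J_1\quad\cdots\quad
        \Gamma.\Theta_k\vdash\mathcal J_k}{\Gamma\vdash\mathcal J}
\]
in which $\Gamma$ is an arbitrary context. Each premise declares a fresh
metavariable, standing for a family or for an element of a specified family.
Equations are not allowed as premises. The conclusion declares a new symbol for a
family, or a new symbol for an element of a specified family, or equates two
families or two elements. All expressions in a rule are built from bound
variables, instances of earlier metavariables and symbols of earlier rules, and
must be well formed in every model of the earlier rules.

In a CwF modelling the earlier rules, the premises determine an arity $P$, and
expressions determine natural transformations out of $P$. To model the rule is to
give a natural transformation $P\to\Ty$, or a natural transformation $P\to\Tm$
over the specified $P\to\Ty$, or to satisfy the specified equality of natural
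transformations. The usual rules for $\Pi$-, $\Sigma$-, unit, empty, sum, natural
number and W-types are of this form. So are those for intensional and extensional
identity types, Tarski universes, function extensionality and univalence.

\begin{theorem}\label{thm:lifting}
Let $\C$ be a small democratic CwF with $\Pi$-types. Every model of a signature on
$\C$ extends uniquely to a model of that signature on $\Ct$. In particular, $\Ct$
has $\Pi$-types extending those of $\C$.
\end{theorem}
\begin{proof}
By induction along the list of rules. Suppose the earlier rules have been modelled
in $\Ct$, by operations restricting to the given ones on $\C$. Since $\C$ is a
full sub-CwF, every expression evaluated over a context of $\C$ has the same value
in $\C$ and in $\Ct$. So the arity $P$ of the next rule on $\Ct$ restricts to its
arity on $\C$, and likewise for the transformations in its conclusion.

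If the rule declares a family, its interpretation $P|_\C\to\Ty$ extends uniquely
by Lemma~\ref{lem:arity}. If it declares an element, its interpretation extends
uniquely to $P\to\Tm$. The composite of this with $\Tm\to\Ty$ agrees with the
specified family on $\C$, and hence everywhere, by uniqueness. If the rule is an
equation, its two sides agree on $\C$, and hence everywhere, again by uniqueness.
\end{proof}

\subsection{Sound interpretation}

We rely on two known results. The Fitch-style calculus of \citet{BCMMPS} has a
sound interpretation in any CwDRA with $\Pi$-types, by their soundness theorem.
Any $\M$-CwDRA with $\Pi$-types gives a model of the modal rules of MTT over $\M$
\citep[Section~7]{GKNB}.

We recall the latter interpretation. The extension of $X$ by a variable of type
$A$ annotated with $\mu$ is $X.\R_\mu A$. The modal function type is
$\Pi(\R_\mu A,B)$. The modal type is $\R_\mu A$, and is introduced by
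transposition. For its elimination under a further modality $\nu$, observe that
$X.\R_{\nu\mu}A$ and $X.\R_\nu\R_\mu A$ both represent the pairs of $f:Y\to X$ and
an element of $A[\Lk_\mu\Lk_\nu f]$. The canonical morphism between them is thus
invertible, naturally in $X$, and the eliminator is reindexing along its inverse.

\begin{theorem}[Soundness]\label{thm:sound}
Let $(\C_m,F_\mu,F_\alpha)$ be a diagram of any shape $\M$, in which the $\C_m$
are democratic CwFs with $\Pi$-types and the $F_\mu$ are weak morphisms. Suppose
that each $\C_m$ models a signature $S_m$.
\begin{enumerate}
\item The CwFs $\Ct_m$ model the modal rules of MTT over $\M$, together with the
rules of $S_m$ at mode $m$. Every modal type is a dependent right adjoint.
\item In the case of a single weak endomorphism, the Fitch-style calculus of
Birkedal et al.\ has a sound interpretation in $\Ct$.
\end{enumerate}
In both cases a context without locks denotes an object of the given CwF. Every
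type or term in such a context denotes a family or element of the given CwF, even
if its derivation passes through locked contexts. The modalities act by the
$F_\mu$, as in \eqref{eq:induced2}.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:main} and~\ref{thm:lifting} give an $\M$-CwDRA with $\Pi$-types
that models the $S_m$. So (1) and (2) follow from the two results just quoted. A
context without locks is interpreted by iterated comprehension from $\top$, and so
the remaining claims hold because each $\C_m$ is a full sub-CwF of $\Ct_m$.
\end{proof}

\begin{remark}\label{rem:matt}
The type theory MATT of \citet{Shulman} adds to MTT a negative modality for
certain left adjoints $\mu\dashv\mu^\dagger$ in $\M$. Its rules say that the lock
of $\mu^\dagger$ has a dependent right adjoint. MATT also restricts, by three
classes of morphisms called tangible, sharp and transparent, where the rules of
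MTT may be used. In our model every lock has a dependent right adjoint and the
rules of MTT hold without restriction. So it is a model of MATT for every choice
of these classes.
\end{remark}

\section{Examples}
\label{sec:examples}

The Giraud CwF of a cartesian category is democratic: take $\widehat V$ to be the
cospan $1\to1\leftarrow V$. If the category is locally cartesian closed, this CwF
has $\Pi$-, $\Sigma$- and identity types \citep{LW}. So Theorem~\ref{thm:sound}
applies to every diagram of locally cartesian closed categories and finite limit
preserving functors. As always, large categories are made small by a change of
universe.

\runin{Geometric morphisms}
Take any set of elementary toposes, and let $\M$ consist of these toposes, all
left exact functors between them, and all natural transformations. We obtain a
single model of MTT in which the inverse and direct images of all geometric
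morphisms between them are dependent right adjoints. For comparison,
\citet{Shulman} treats finite diagrams of toposes and geometric morphisms, with
inverse images as positive modalities. Inverse images rarely preserve infinite
limits. For instance, among sheaves on $\mathbb R$, the subterminal objects
$(-1/k,1/k)$ for $k\geq1$ have empty product, although each has a singleton stalk
at $0$.

\runin{Ultrapowers}
Let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$, and let
$FS=\colim_{I\in\mathcal U}S^I$ be the ultrapower functor on sets. It preserves
finite limits, since the colimit is filtered. It does not preserve countable
products. Indeed, let $\delta_k\in2^{\mathbb N}$ be the indicator function of
$\{k\}$. Then $(\delta_k)_k$ and the constantly zero sequence are different
elements of $F(2^{\mathbb N})$ with the same image in $(F2)^{\mathbb N}$. Nor does
it preserve countable coproducts, since $F1=1$ while $F\mathbb N$ has nonstandard
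elements. So $F$ has neither adjoint, and the construction of Birkedal et al.\
does not apply. The mode theory freely generated by $F$ and the diagonal
$\mathrm{Id}\Rightarrow F$ is infinite, so Shulman's hypothesis fails too.
Theorem~\ref{thm:sound} nevertheless interprets $\square$ as nonstandard
extension.

\runin{Intensional models}
Let $\C$ be the category of Kan complexes, with families the cospans
$\Gamma\to U\leftarrow E$ in which $E\to U$ is a Kan fibration. This CwF is
democratic, and has $\Pi$-, $\Sigma$- and intensional identity types \citep{LW}.
Every endofunctor of simplicial sets that preserves finite limits and Kan
fibrations restricts to a weak endomorphism of $\C$. The levelwise ultrapower is
an example, because a Kan fibration is defined by the surjectivity of certain maps
between finite limits, and $F$ preserves surjections. We thus obtain modal type
theories without uniqueness of identity proofs from functors that are not right
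adjoints.

\runin{Truncation}
Birkedal et al.\ suggest propositional truncation of sets as an example of a weak
endomorphism. This needs a qualification. Truncation does not preserve the
pullback of the two different maps $1\to2$. So, by the proof of
Corollary~\ref{cor:cartesian}, it is not a weak endomorphism when all families of
sets are allowed, and by Lemma~\ref{lem:necessary} it then has no presentation. It
does preserve finite products, and so is a weak endomorphism of the simply typed
CwF of sets, in which a family is a single set $S$ and $\Gamma.S=\Gamma\times S$.
That CwF is democratic and has $\Pi$-types, so Theorem~\ref{thm:sound} applies to
it.

\section{Universes}
\label{sec:universes}

Theorem~\ref{thm:lifting} already covers Tarski universes. Here we show that
universes in the style of Coquand, as used by \citet{BCMMPS}, extend to $\Ct$ with
no assumption of democracy or $\Pi$-types, and are closed under the modalities.

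\begin{definition}[\textbf{category with universes}]
A \emph{CwU} is a CwF with a decomposition $\Ty=\coprod_{l\in\mathbb N}\Ty_l$ into
\emph{levels}, families $\U_l\in\Ty_{l+1}(\top)$, and natural bijections
$\ulcorner-\urcorner:\Ty_l(\Gamma)\cong\Tm(\Gamma,\U_l[!])$.
\end{definition}

If the levels are not given as disjoint, we make them so by tagging each family
with its level.

\begin{theorem}\label{thm:universes}
Suppose that each $\C_m$ in a diagram is a CwU, and that the $F_\mu$ are weak
morphisms preserving levels. Then each $\Ct_m$ is a CwU extending $\C_m$, and each
$\R_\mu$ preserves levels.
\end{theorem}
\begin{proof}
Put $\Ty_l(X)=\Ty_l\otimes X$. This decomposes $\Ty(X)$, because $-\otimes X$
preserves coproducts. The code bijections say that $\Ty_l\cong\C_m(-,\top.\U_l)$.
Hence
\[
  \Ty_l(X)\cong X(\top.\U_l)\cong\Tm(X,\U_l[!])
\]
naturally in $X$, the composite being
$A\otimes x\mapsto\ulcorner A\urcorner\otimes x$. Finally,
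$\R_\mu(A\otimes x)=F_\mu A\otimes x$ has the same level as $A\otimes x$.
\end{proof}

Birkedal et al.\ obtain a CwU with a level-preserving dependent right adjoint from
an adjunction whose right adjoint is a level-preserving weak morphism.
Theorem~\ref{thm:universes} removes the adjunction from that result too. Closure
of the levels under other type formers can be stated as rules about elements of
the $\U_l$, and so extends to $\Ct$ whenever Theorem~\ref{thm:lifting} applies.

\section{Discussion}
\label{sec:discussion}

\subsection{Related Work}

The closest earlier work is the co-dextrification of \citet{Shulman}. From it we
take the strategy of enlarging the contexts so that locks exist, while drawing the
types from the original categories. A context there is a family of objects, one
specifying the result of each lock. Extending such a context requires a limit over
a category built from the mode theory, which is the source of the hypothesis on
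limits. In our construction a locked context is only a functor, and context
extension is computed at a single mode, without reference to $\M$. The
co-dextrification has a cofree universal property and keeps contexts within the
size of the original data. We claim neither for $\Ct$. Another way to obtain
invertible modal rules is FitchTT \citep{FitchTT}, which requires more of the
locks, namely that they be parametric right adjoints.

For cartesian categories, our contexts and locks are the pro-objects and pro-left
adjoints of \citet[Expos\'e~I, Section~8]{SGA4} and \citet{AM}, as noted in
Remark~\ref{rem:pro}. For general CwFs, points are a special kind of set-valued
model, in the sense studied for clans by \citet{Frey}. Such models are required to
preserve the terminal object and pullbacks of projections. Points must in addition
respect equalities between families, and it is this that lets $\Ct$ have exactly
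the original families over the original contexts. The passage between set-valued
and family-valued models is studied by \citet[Section~6]{Almeida}, and
Lemma~\ref{lem:points} is an elementary statement of that kind.

The idea of putting a CwF structure on the opposite of a category of algebraic
objects appears in \citet{Bidlingmaier}, where contexts are locally cartesian
closed categories. The exponentials $GV$ in Lemma~\ref{lem:pi} play the role of
those with which \citet{LW} represent the premises of a rule. For simple types,
\citet{Clouston} models the lock by a left adjoint, and \citet{Kavvos} embeds such
models in categories of product-preserving presheaves. There the adjunction is
given from the start.

\subsection{Future work}

Theorem~\ref{thm:lifting} does not cover rules with equational premises, such as
the boundary conditions of cubical type theory, since points need not preserve
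equalisers. We also do not know how far its hypotheses can be weakened.

Theorem~\ref{thm:sound} is a soundness result. We have not proved the
corresponding syntactic completeness statement, that an equation in a lock-free
context is derivable once it holds over all diagrams of weak morphisms.

Finally, our results apply to any strict diagram of democratic models of homotopy
type theory and weak morphisms. To interpret MTT in an arbitrary diagram of
$\infty$-toposes, it would remain to present such a diagram in this strict form.
We leave that problem open.

\end{document}
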